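\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Ch}{\mathcal{C}}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Existence, linearization and stability of IDEAL characterizations in all dimensions and signatures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

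\begin{abstract}
An IDEAL characterization recognizes a geometry locally by finitely many covariant conditions on the curvature and its derivatives. Such characterizations have been found one family at a time. We prove general existence theorems, in every dimension and signature. First, any class of metrics specified by polynomial differential equations and inequalities, with any coordinates and auxiliary fields, is characterized at generic points by polynomial tensor equations and signatures of covariant quadratic forms. This holds for analytic metrics, and for smooth ones if the auxiliary problem has finite type. Second, near a generic point every smooth metric has a characterization whose linearization is a complete set of local gauge invariant observables, and whose residual bounds the distance to the reference geometry. If the metric has algebraic components, the characterization is polynomial, and it and its linearization are valid at every point. The Kerr-NUT-(A)dS and Myers-Perry metrics are special cases. The main algebraic result is that every $O(p,q)$-invariant semialgebraic set of tensors is the set on which one covariant quadratic form has signature zero.
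\end{abstract}

\section{Introduction}

The higher-dimensional Kerr-NUT-(A)dS metrics~\cite{CLP} are singled out by a hidden symmetry, the \emph{principal tensor} $h_{ab}$~\cite{FKK}. Many classes of metrics are described in the same way, by asking that some auxiliary object exist: a Killing tensor, an aligned null frame, a matter field, or coordinates in which the metric has a prescribed form. To test such a description, one must find the object or show that there is none.

Matejov and Khavkine~\cite{MK} ask for a test of the Kerr-NUT-(A)dS property that involves only the curvature, an \emph{IDEAL} (Intrinsic, Deductive, Explicit and ALgorithmic) characterization. They prove that $h_{ab}$ cannot be built from the undifferentiated Riemann tensor. They also name two broader obstacles: the lack of a frame-free test for algebraic type~D in higher dimensions, and the lack of any general theory of IDEAL characterizations. In this work we develop such a theory.

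\paragraph{IDEAL characterizations: what is known.}
Characterizations have been constructed for, among others, the Schwarzschild and Kerr metrics~\cite{FS98,FS09}, cosmological spacetimes~\cite{CDK}, spherically symmetric black holes in higher dimensions~\cite{Kh19} and classes of vacuum pp-waves~\cite{KMW}. They consist of tensor equations, usually accompanied by inequalities. For pp-waves all scalar polynomial invariants vanish, and \cite{KMW} uses ratios of proportional tensors in their place. Each construction exploits special features of its family.

The general methods that exist are of a different kind. The Cartan-Karlhede method~\cite[Ch.9]{Stephani} compares metrics in adapted frames. Scalar polynomial invariants suffice for regular Riemannian metrics~\cite{CO}, but not for Lorentzian ones~\cite{CHP}. Rational differential invariants separate generic orbits in the complexified problem~\cite{KL}, but do not distinguish its real forms.

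Two applications make the IDEAL form desirable. The size of the defining tensors is used in numerical relativity as a measure of distance from the reference geometry~\cite{Bhagwat}. Their linearizations are gauge invariant, and a heuristic argument~\cite{CDK,Kh19} suggests that they should be \emph{complete}, that is, vanish only on perturbations that are locally pure gauge. Completeness proofs have so far used a separate construction, the compatibility complex of the Killing operator~\cite{KhCompat,AABKW}.

\paragraph{Approach: elimination instead of reconstruction.}
We do not try to express the auxiliary object through the curvature. We eliminate it, in two stages. Differential algebra reduces its existence to a semialgebraic condition on the frame components of finitely many derivatives of the curvature. Invariant theory must then remove the frame.

The second stage is the difficult one in indefinite signature. Orbits of $O(p,q)$ need not be closed, and different real orbits can lie in one complex orbit. We overcome both difficulties with a single kind of condition, the signature of a quadratic form built covariantly from the curvature. Tensor equations and scalar inequalities are special cases of it, and they are not enough by themselves (Proposition~\ref{prop:nogo}).

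\paragraph{Summary of results.}
We first show that every invariant semialgebraic condition on tensors is a signature condition (Theorem~\ref{th:frame}). As an example, we give an explicit frame-free test for type~D (Proposition~\ref{prop:typeD}).

We then determine which classes of metrics have a polynomial IDEAL characterization. For analytic metrics and up to nowhere dense sets, they are exactly the classes that can be specified by polynomial differential equations and inequalities with auxiliary fields (Theorem~\ref{th:classes}). Smoothness replaces analyticity for problems of finite type.

Next we treat individual metrics. Near a generic point, every smooth metric has an IDEAL characterization with complete linearization and with a Lipschitz stability estimate (Theorem~\ref{th:smooth}). Its tensors come from a finite list that depends only on the dimension and signature. For a metric with algebraic components we obtain a polynomial characterization, again with complete linearization, that has no exceptional points (Theorem~\ref{th:Nash}). Finally, we apply these results to the Kerr-NUT-(A)dS family (Theorem~\ref{th:KNAdS}). These are existence theorems, and they do not provide short formulas.

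\paragraph{Summary of contents.}
Section~\ref{sec:prelim} fixes the definitions, and Section~\ref{sec:facts} lists the classical facts that we use. Section~\ref{sec:frame} eliminates the frame, and Section~\ref{sec:aux} eliminates coordinates and auxiliary fields. Section~\ref{sec:single} deals with individual metrics, Section~\ref{sec:KNAdS} with Kerr-NUT-(A)dS spaces. Section~\ref{sec:discuss} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

Let $V=\R^D$ carry a scalar product $\eta$ of arbitrary but fixed signature. All metrics are smooth and have this signature. The group $G=O(V,\eta)$, with Lie algebra $\mathfrak g$, is Zariski dense in its complexification $G_\CC$. A \emph{tensor space} is a finite direct sum of powers $V^{\otimes j}$, $j\ge0$, and we identify it with its dual. A \emph{covariant} is a $G$-equivariant polynomial map between tensor spaces. By Weyl's theorem~\cite{Weyl}, it is a linear combination of \emph{monomials}, formed from its arguments and $\eta$ by products, index permutations and contractions. A \emph{complex covariant} is a complex linear combination of monomials.

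Let $\FF$ be the bundle of orthonormal frames $u\colon V\to T_pM$ of $(M,g)$. The frame components of $R,\nabla R,\dots,\nabla^kR$ define an equivariant map
\[
 \rho_k\colon\FF\to W_k\equiv\bigoplus_{j=0}^kV^{\otimes(4+j)} .
\]
A covariant $T$ on $W_k$ defines the tensor field $T[g]$ with components $T\circ\rho_k$. Objects that belong to a second metric $g'$ carry a prime.

For $x\in V$ put $\exp_u(x)=\exp_p(ux)$, and let $u(x)$ be the parallel transport of $u$ along the corresponding geodesic. Then
\begin{equation}\label{eq:transport}
 \frac{\dd}{\dd t}\rho_{k-1}(u(tx))=L_x\,\rho_k(u(tx)),
\end{equation}
where $L_x\colon W_k\to W_{k-1}$ contracts the outermost derivative index with $x$. The horizontal vector fields that generate these transports, together with the generators of the $G$-action, span $T\FF$. We call them \emph{standard}. Any $j$-fold derivative of $\rho_k$ along standard fields is a linear function of $\rho_{k+j}$, the same for all metrics. We also recall that each Taylor coefficient of $\exp_u^*g$ at $0$ is a covariant of $\rho_k(u)$ for large $k$.

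\begin{definition}
A \emph{covariant form} is a covariant $Q$ whose values are symmetric bilinear forms, possibly degenerate, on some tensor space. We write $\sgn Q$ for the number of positive squares minus the number of negative squares, and call $\sgn Q[g]=n$ a \emph{signature condition}. Where two covariants satisfy $A=fB$ and $B\ne0$, we call the scalar $f$ a \emph{conditional invariant}, as in~\cite{KMW}.
\end{definition}

The equation $T=0$ is the condition $\sgn(T\otimes T)=0$, and a scalar inequality $I>0$ is the condition $\sgn I=1$. The following pair of metrics, taken from~\cite{CHP}, shows that more general conditions are needed.

\begin{proposition}\label{prop:nogo}
Let $D\ge3$. The Lorentzian metrics $-\dd t^2+g_{H^{D-1}}$ and $\dd z^2+g_{AdS_{D-1}}$, with unit curvature radii, satisfy the same polynomial tensor equations and have the same scalar and conditional invariants. Their Ricci tensors have different signatures.
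\end{proposition}
\begin{proof}
In both cases $\nabla R=0$ and $R_{abcd}=\Pi_{ad}\Pi_{bc}-\Pi_{ac}\Pi_{bd}$, where $\Pi$ projects orthogonally to a non-null line. Any two such lines are related by an element of $G_\CC$, and covariants commute with $G_\CC$. The Ricci tensor $-(D-2)\Pi$ has signature $1-D$ in the first case and $3-D$ in the second.
\end{proof}

\section{Relevant facts from algebraic geometry and group theory}\label{sec:facts}

Let $W$ be a tensor space. We refer to~\cite{Weyl,OV} for (A) and (B), to~\cite{OV,Hochschild,Palais} for (D), and to~\cite{BCR} for (E).

\begin{enumerate}
\item[(A)] Finite-dimensional rational representations of $G$ and $G_\CC$ are completely reducible and are direct summands of tensor spaces. Hence every invariant ideal of polynomials on $W$ or $W_\CC$ is generated by the components of one covariant (Gram's theorem). Also, an equivariant polynomial map on an invariant algebraic set extends to a covariant.

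\item[(B)] An orbit $G_\CC z$ is Zariski open in its closure, and its boundary consists of orbits of smaller dimension. We denote the stabilizer of $z$ in $G_\CC$ by $H_z$. Each $G$-orbit in $W\cap G_\CC z$ is open and closed in that set.

\item[(C)] A subset of $\CC^n$ defined by polynomial equations, logical connectives and quantifiers over $\CC$ is constructible. \emph{If countably many constructible sets cover a constructible set, then finitely many of them do.} This follows by induction on dimension, because an irreducible complex variety is not a countable union of proper closed subvarieties.

\item[(D)] A Lie group with finitely many components has a maximal compact subgroup, into which every compact subgroup can be conjugated. It has countably many conjugacy classes of compact subgroups and finitely many conjugacy classes of involutions. A complex linear algebraic group with maximal compact subgroup $K$ is the semi-direct product of the complexification $K_\CC$ with its unipotent radical.

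\item[(E)] A subset of $\R^n$ defined by polynomial inequalities, logical connectives and quantifiers over $\R$ is semialgebraic. A semialgebraic surjection has a semialgebraic section, and its fibers have a bounded number of components. A semialgebraic function $c(y)$ is, on each of finitely many semialgebraic pieces, a root in $t$ of a polynomial $P(y,t)$ whose leading coefficient does not vanish on that piece. The preimage of a semialgebraic set under a continuous map has nowhere dense boundary. Finally, a \emph{Nash} function or manifold is one that is analytic and semialgebraic. Decreasing sequences of zero sets of Nash functions on a Nash manifold stabilize.
\end{enumerate}

\section{Elimination of the frame}\label{sec:frame}

Throughout this section $W$ is a fixed tensor space.

\subsection{Complex orbits and conditional invariants}\label{sec:conditional}

We begin with a concrete version of Rosenlicht's separation of orbits by rational invariants~\cite{Rosenlicht}.

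\begin{lemma}\label{lem:relations}
There are covariants $C_1=1,C_2,\dots,C_N$, with values in one tensor space, such that $z,z'\in W_\CC$ lie in the same $G_\CC$-orbit if and only if the $C_j(z)$ and the $C_j(z')$ satisfy the same linear relations.
\end{lemma}
\begin{proof}
Enumerate all monomials as $C_1,C_2,\dots$, with values in $\bigoplus_jV^{\otimes j}$. The linear relations are constant on orbits. Suppose that they agree at $z$ and $z'$ for every $N$. Then the same complex covariants vanish at both points. By (A) the two orbit closures coincide, and by (B) so do the orbits. Thus the constructible set of pairs in different orbits is the increasing union, over $N$, of the constructible sets where the relations among $C_1,\dots,C_N$ differ. Now apply (C).
\end{proof}

For $I\subset\{1,\dots,N\}$ put $B_I=\bigwedge_{i\in I}C_i$. Let $W^I$ consist of those $w\in W$ for which $I$ is the lexicographically first subset that indexes a basis of the span of the $C_j(w)$. These sets partition $W$, and each is defined by the vanishing of some $B_J$ and the non-vanishing of $B_I$. Write $B=B_I$, and let $A_1,\dots,A_m$ be the $B_J$ with $|J|=|I|$. On $W^I$ we have
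\begin{equation}\label{eq:conditional}
 A_j=f_jB,\qquad f=(f_1,\dots,f_m)\colon W^I\to\R^m .
\end{equation}
By Cramer's rule, $I$ and $f(w)$ carry the same information as the linear relations at $w$. So \emph{the fibers of $f$ are the sets $W\cap G_\CC w$}. By (B) and (E), each consists of a bounded number of $G$-orbits.

\begin{lemma}\label{lem:extension}
For each tensor space $E$ there are covariants $\Delta_0,\dots,\Delta_{\dim G}$ and a number $d$ with the following property. If $\dim G_\CC z=r$ and $e\in E_\CC$ is fixed by $H_z$, then $\Delta_r(z)\ne0$, and $e\otimes\Delta_r(z)$ is the value at $z$ of a complex covariant of degree at most $d$.
\end{lemma}
\begin{proof}
Let $\delta_r(z)$ be the $r$-th exterior power of the map $\xi\mapsto\xi z$ on $\mathfrak g_\CC$. This covariant is non-zero on $O=G_\CC z$ and zero on $\overline O\setminus O$. The map $\hat e\colon\gamma z\mapsto\gamma e$ is regular on $O$. If $\delta$ is a component of $\delta_r$, then $\overline O\cap\{\delta\ne0\}$ is an affine open subset of $O$. Hence $\delta^j\hat e$ agrees on $O$ with a polynomial for large $j$. The same is therefore true of $\hat e\otimes\delta_r^{\otimes l}$ for large $l$. By (A), this map extends to a complex covariant.

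Applying this to a basis of the fixed vectors, we find a pair $(l,d)$ that works at $z$. The points where a given pair works form a constructible set, so finitely many pairs suffice by (C). Take $\Delta_r=\delta_r^{\otimes l}$ with the largest $l$, and increase $d$ accordingly.
\end{proof}

\subsection{Real orbits and signatures}

The next lemma is the central step. It is an equivariant and uniform counterpart of Mah\'e's theorem that signatures separate the components of a real affine variety~\cite{Mahe}. The description of real orbits by involutions in a compact group is classical~\cite{BorelSerre}.

\begin{lemma}\label{lem:separation}
There is a finite-dimensional space $\mathcal Q$ of covariant forms such that, whenever $w,w'\in W$ lie in the same $G_\CC$-orbit but in different $G$-orbits, some $Q\in\mathcal Q$ has $\sgn Q(w)\ne\sgn Q(w')$.
\end{lemma}
\begin{proof}
\emph{Two involutions.} Let $\sigma$ be complex conjugation on $V_\CC$. The group $\tilde G=G_\CC\cup G_\CC\sigma$ acts real-linearly on all complexified tensor spaces, and the stabilizer of $w$ is $\tilde H=H_w\cup H_w\sigma$. Choose a maximal compact subgroup $\tilde K\subset\tilde H$ containing $\sigma$. Then $K=\tilde K\cap H_w$ is maximal compact in $H_w$.

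Write $w'=\gamma w$ with $\gamma\in G_\CC$. Since $w'$ is real, $\sigma'=\gamma^{-1}\sigma\gamma$ is an involution in $\tilde H$. After multiplying $\gamma$ on the right by an element of $H_w$, we have $\sigma'\in\tilde K$. Suppose that $\sigma'=k\sigma k^{-1}$ with $k\in\tilde K$. Replacing $k$ by $k\sigma$ if necessary, we may take $k\in K$. Then $\gamma k$ commutes with $\sigma$, so it is an element of $G$ that maps $w$ to $w'$. This is excluded, and so $\sigma$ and $\sigma'$ are not conjugate in $\tilde K$.

\emph{Traces as signatures.} Characters separate the conjugacy classes of a compact group, and they are real on involutions. So $\tilde K$ has a real representation $F$ with $\tr_F\sigma\ne\tr_F\sigma'$. Choose an invariant positive definite form $b$ on $F$, and extend it complex bilinearly to $F_\CC$. Let $K$ act linearly on $F_\CC$ and let $K\sigma$ act antilinearly. By (D), this action extends to $\tilde H$, with $H_w$ acting rationally and its unipotent radical acting trivially. The form $b$ is $H_w$-invariant.

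If $F^\pm$ are the eigenspaces of $\sigma$ in $F$, its fixed space in $F_\CC$ is $F^+\oplus\mathrm iF^-$. On this space $b$ is real and has signature $\tr_F\sigma$. The same holds for $\sigma'$.

\emph{A separating covariant.} The orbit $G_\CC/H_w$ is quasi-affine. Therefore the homogeneous vector bundle with fiber $F_\CC$ is generated by a finite-dimensional invariant space of regular sections. Evaluation at $w$, together with (A), gives a tensor space $E_0$ and an $H_w$-equivariant surjection $\pi_0\colon(E_0)_\CC\to F_\CC$. Put $E=E_0\oplus E_0$ and
\[
 \pi(v_1,v_2)=(\pi_0+\sigma\pi_0\sigma)v_1+\mathrm i(\pi_0-\sigma\pi_0\sigma)v_2 .
\]
The map $\pi\colon E_\CC\to F_\CC$ is surjective and $\tilde H$-equivariant. It thus maps the fixed spaces $E$ of $\sigma$ and $\gamma^{-1}E$ of $\sigma'$ onto the corresponding fixed spaces in $F_\CC$. Consequently, the $H_w$-invariant form $e=\pi^*b$ and its transform $\gamma e$ are both real on $E$, and
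\[
 \sgn e=\tr_F\sigma\ne\tr_F\sigma'=\sgn\gamma e .
\]
By Lemma~\ref{lem:extension}, applied to $E\otimes E$, there is a complex covariant $Q$ with $Q(w)=e\otimes\Delta_r(w)\otimes\Delta_r(w)$. Taking its real part and symmetrizing makes it a covariant form, without changing this value. Then $Q(w')=\gamma e\otimes\Delta_r(w')\otimes\Delta_r(w')$. The form $\Delta_r\otimes\Delta_r$ has signature $1$ at both points, so $\sgn Q(w)\ne\sgn Q(w')$.

\emph{Uniformity.} It suffices to choose $E_0$ independently of $w$ and $w'$. Lemma~\ref{lem:extension} then bounds the degree of $Q$, and the forms for different $r$ can be placed on one direct sum.

For a compact $K\subset G_\CC$, let $Z_K$ be the set of $z\in W_\CC$ such that $K$ is maximal compact in $H_z$. Equivalently, $H_z=K_\CC\exp\mathfrak n$ for some Lie algebra $\mathfrak n$ of nilpotent matrices normalized by $K_\CC$. Thus $Z_K$ is constructible. By (D), countably many sets $G_\CC Z_K$ cover $W_\CC$, so by (C) finitely many do. The groups $K$ that occur above therefore lie in finitely many conjugacy classes.

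The normalizer of such a $K$ in $\tilde G$ is real algebraic, so it has finitely many classes of involutions. Hence the groups $\tilde K$ also lie in finitely many classes under $\tilde G$, or equivalently under $G_\CC$. For one representative of each class, fix finitely many representations $F$ that separate its classes of involutions.

For each of these pairs $(K,F)$ and each $E_0$, consider the points $z\in Z_K$ for which there is an $H_z$-equivariant surjection $(E_0)_\CC\to F_\CC$, with $\mathfrak n$ acting trivially on $F_\CC$. They form a constructible set. By the previous step, these countably many sets cover $Z_K$, so finitely many $E_0$ suffice. The direct sum of all the $E_0$ obtained in this way works for every $w$, after conjugation by an element of $G_\CC$.
\end{proof}

\subsection{Invariant semialgebraic sets}

The form in Lemma~\ref{lem:separation} still depends on $w$. We remove this dependence with Hermite's method for counting real roots.

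\begin{theorem}[Elimination of the frame]\label{th:frame}
(a) There is a covariant form $Q_W$ such that $w,w'\in W$ lie in the same $G$-orbit if and only if they lie in the same $W^I$, $f(w)=f(w')$ and $\sgn Q_W(w)=\sgn Q_W(w')$.

(b) A set $S\subset W$ is $G$-invariant and semialgebraic if and only if $S=\{\sgn Q=0\}$ for some covariant form $Q$.
\end{theorem}
\begin{proof}
Let $\Sg(W)$ be the set of rational multiples of the functions $\sgn Q$. Direct sums, tensor products and sign changes of forms make it an algebra over $\mathbb Q$. Its elements are invariant and take finitely many values. Their level sets are semialgebraic and, by interpolation, have indicator functions in $\Sg(W)$. The indicator of $W^I$ lies in $\Sg(W)$, because $\sgn(B_J\otimes B_J)$ detects whether $B_J\ne0$.

We shall also use scalar variables $y\in\R^m$. The algebra $\Sg(W\oplus\R^m)$ contains the signs of all polynomials in $y$, and hence the indicators of all semialgebraic conditions on $y$. It allows two substitutions.

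\emph{(i) If $\varphi\in\Sg(W\oplus\R^m)$, the function equal to $\varphi(w,f(w))$ on $W^I$ and to zero elsewhere lies in $\Sg(W)$.} Let $\varphi=\sgn Q$, where $Q$ has degree at most $2d$ in $y$. On $W^I$, the form $Q(w,f(w))\otimes B^{\otimes d}\otimes B^{\otimes d}$ has signature $\varphi(w,f(w))$. Replacing each $f_jB$ by $A_j$ and symmetrizing extends it to a covariant form on $W$. Multiply its signature by the indicator of $W^I$.

\emph{(ii) If $\varphi\in\Sg(W\oplus\R^{m+1})$ and $c\colon\R^m\to\R$ is semialgebraic, then $\varphi(w,y,c(y))$ lies in $\Sg(W\oplus\R^m)$.} Multiply $\varphi$ by the indicator of the graph of $c$. Up to a rational factor, the result is $\sgn Q(w,y,t)$, with $Q$ a form on a tensor space $E$. By (E) we may work on a semialgebraic piece where $c(y)$ is a root of $P(y,t)$, with leading coefficient $a(y)\ne0$. On $E$-valued polynomials $v(t)$ of degree less than $\deg_tP$, consider the form
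\[
 \hat Q(w,y)(v,v)=\sum_{t\in\CC,\ P(y,t)=0}Q(w,y,t)\big(v(t),v(t)\big),
\]
where roots are counted with multiplicity. It is symmetric in the roots, so multiplication by an even power of $a(y)$ makes it a covariant form. The values of $v$ at the distinct roots can be prescribed freely, subject to complex conjugation. A pair of non-real roots contributes the real part of a complex quadratic form, which has signature zero. So $\sgn\hat Q$ is the sum of $\sgn Q(w,y,t)$ over the distinct real roots. Only $t=c(y)$ contributes, which proves (ii). Vector-valued $c$ can be substituted one component at a time.

The number of real orbits in a fiber of $f$ is bounded. By Lemma~\ref{lem:separation} there is therefore an $l$ such that, for each $y\in f(W^I)$, the signatures of some $l$ elements of $\mathcal Q$ separate all orbits in $f^{-1}(y)$. By (E), these elements $Q_{1,y},\dots,Q_{l,y}$ can be chosen semialgebraically in $y$. By (ii) and (i), the functions $\sgn Q_{j,f(w)}(w)$, extended by zero outside $W^I$, lie in $\Sg(W)$. A suitable integer combination of these functions, for all $j$ and $I$, determines each of them and has the form $\sgn Q_W$. This proves (a).

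Let $S$ be invariant and semialgebraic, and let $Y_{I,n}$ be the image under $f$ of the set $S\cap W^I\cap\{\sgn Q_W=n\}$. By (a),
\[
 S=\bigcup_{I,n}\{w\in W^I:\ \sgn Q_W(w)=n,\ f(w)\in Y_{I,n}\}.
\]
The $Y_{I,n}$ are semialgebraic. By (i), the indicator of $W\setminus S$ lies in $\Sg(W)$, which gives the required $Q$. The converse in (b) is clear.
\end{proof}

\begin{remark}\label{rem:branches}
The condition in (b) can be put in the customary form of equations and open conditions. By (A), the Zariski closure of $S$ is $\{T=0\}$ for a covariant $T$. The interior of $S$ relative to this set is given by a signature condition, and the rest of $S$ has smaller dimension. By induction, $S$ is a finite union of branches $\{T=0,\ \sgn Q=0\}$, each of which is open in $\{T=0\}$.
\end{remark}

\subsection{A frame-free test for type D}

Every null alignment type~\cite{OPP} is an invariant semialgebraic condition, so Theorem~\ref{th:frame} applies to it. For type~D the forms can be written down. Let $n_+$ denote the number of positive squares of a form. It is determined by the signature and the rank, and the rank is determined by the vanishing of exterior powers.

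\begin{proposition}\label{prop:typeD}
In Lorentzian signature, let $C\ne0$ be a Weyl tensor. For $\xi\in\mathfrak g$ and $Y\in V^{\otimes4}$ put
\[
 Q_0(\xi,Y)=(\xi\cdot C)_{abcd}Y^{abcd},\qquad
 Q_1(\xi,Y)=\xi^a{}_b\,\xi^b{}_a+Q_0(\xi,Y).
\]
Then $C$ is of type~D if and only if $n_+(Q_1)>n_+(Q_0)$.
\end{proposition}
\begin{proof}
Let $\mathfrak h=\{\xi:\xi\cdot C=0\}$, and let $r$ be its codimension. Both quadratic forms split off $r$ hyperbolic planes. Up to null summands, what remains is $0$ for $Q_0$ and $\tr\xi^2|_{\mathfrak h}$ for $Q_1$. So the inequality says that $\tr\xi^2>0$ for some $\xi\in\mathfrak h$. Such a $\xi$ has a non-zero hyperbolic part in its real Jordan decomposition. This part generates a boost, and it lies in $\mathfrak h$ because the stabilizer of $C$ is algebraic. Conversely, a boost generator has $\tr\xi^2>0$. Invariance under a boost means that only components of boost weight zero occur, which is the type~D condition.
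\end{proof}

\section{Elimination of coordinates and auxiliary fields}\label{sec:aux}

\begin{definition}
A \emph{polynomial ansatz} is a finite system of real polynomial equations and strict inequalities in the coordinates, the metric components, finitely many auxiliary functions, and the partial derivatives of these. A metric \emph{fits} the ansatz at $p$ if the system holds near $p$ for some chart and some auxiliary functions. A \emph{polynomial class} is given by finitely many ans\"atze. A metric belongs to it at $p$ if it fits one of them there.
\end{definition}

We first rewrite an ansatz in an arbitrary chart $x$, by treating its special coordinates as additional unknown functions of $x$. The chain rule introduces only powers of their Jacobian as denominators. We clear these, require the square of the Jacobian to be positive, and replace each inequality $P>0$ by $Pz^2=1$ with a new unknown $z$. The result is a finite set $\PP$ of differential polynomials, with constant coefficients, in $g$ and unknown functions $\phi$.

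We say that $\PP$, or the ansatz, has \emph{finite type} if there is an $l$ such that, for any formal power series metric, a formal solution $\phi$ is determined by its $l$-jet. We say that $\PP$ is \emph{solvable to order $N$} at $x$ if, for some polynomial $\phi$, every $P(g,\phi)$ with $P\in\PP$ vanishes at $x$ together with its derivatives of order at most $N$.

\subsection{Characteristic sets}

Rank all derivatives of $\phi$ above all derivatives of $g$. Within each group, rank first by order, then lexicographically by multi-index, then by the label of the function. The highest derivative in a differential polynomial is its \emph{leader}. The leading coefficient with respect to the leader is the \emph{initial}, and the derivative with respect to the leader is the \emph{separant}. We use three classical results~\cite{Ritt,Kolchin,Rosenfeld}.

\begin{enumerate}
\item[(R1)] Increasing chains of radical differential ideals stabilize (Ritt, Raudenbush).

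\item[(R2)] A prime differential ideal $\pp$ contains a finite \emph{characteristic set} $\Ch$. Its elements have distinct leaders and contain no proper derivative of a leader. The product $H$ of their initials and separants is not in $\pp$. Any element of $\pp$ that contains no proper derivative of a leader lies, after multiplication by a power of $H$, in the ordinary ideal generated by $\Ch$ (Rosenfeld).
\end{enumerate}

Suppose that real values, with $\Ch=0$ and $H\ne0$, are assigned to all derivatives other than the proper derivatives of leaders. The differentiated equations determine the remaining values recursively, by division by separants. By (R2) the resulting values annihilate $\pp$, and so they define a formal solution of $\pp$.

\begin{enumerate}
\item[(R3)] Consider finitely many equations $v_j=\Psi_j$, where the $v_j$ are distinct derivatives of $\phi$. Call a derivative of $\phi$ \emph{parametric} if it is neither a $v_j$ nor a derivative of one. Let $\Psi_j$ be analytic in $x$ and in parametric derivatives ranked below $v_j$. Suppose that the system is \emph{passive}, that is, it has a formal solution for every base point and all values of the parametric derivatives in its domain. Then a formal solution with finitely many non-zero parametric derivatives converges (Riquier; see~\cite[Ch.VIII]{Ritt}).
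\end{enumerate}

\subsection{Characterization of polynomial classes}

The following lemma is a real, pointwise form of Seidenberg's differential elimination~\cite{Seidenberg}. See~\cite{Tressl} for elimination in ordered differential fields.

\begin{lemma}\label{lem:finiteorder}
For every finite set $\PP$ of differential polynomials in $g$ and $\phi$ there is an $N$ with the following property. Let $g$ be a metric on a non-empty open set $U\subset\R^D$, and let $g$ be analytic or $\PP$ be of finite type. If $\PP$ is solvable to order $N$ at a dense set of points of $U$, then it has a solution $\phi$ on a non-empty open subset of $U$.
\end{lemma}
\begin{proof}
Suppose not. By (R1), choose a counterexample $\PP$ for which the radical differential ideal $\pp$ that it generates is maximal. The lemma then holds for $\PP\cup\{P\}$ whenever $P\notin\pp$. Note that adding an equation preserves finite type.

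If $P\in\pp$, a power of $P$ is a combination of derivatives of elements of $\PP$. Hence $P$ vanishes to any prescribed order on all solutions of order $N$, once $N$ is large. In particular $1\notin\pp$, since otherwise the lemma would hold vacuously.

Suppose that $P_1P_2\in\pp$ with $P_1,P_2\notin\pp$. For large $N$, every solution of order $N$ solves one of the systems $\PP\cup\{P_i\}$ to the order that the lemma requires for it. One of the two cases occurs on a dense subset of some open set, and we obtain a solution of $\PP$. So $\pp$ must be prime.

Take $\Ch$ and $H$ from (R2), and let $N_1$ be the order required for $\PP\cup\{H\}$. Choose $N\ge N_1$ such that $\Ch$ vanishes to order $2N_1$ on all solutions of order $N$. We show that this $N$ works, which is the desired contradiction.

Write $\Ch=\Ch_g\cup\Ch_\phi$ according to the leaders. The elements of $\Ch_g$ do not involve $\phi$. They vanish on a dense set, and hence on all of $U$. If $\PP\cup\{H\}$ is solvable to order $N_1$ on a dense set, we are done. Otherwise there is a solution $\phi$ of order $N$ at some $x_0$ for which $H$ does not vanish to order $N_1$. Along a suitable ray $x_0+tv$, for small $t>0$,
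\[
 |H(g,\phi)|\ge c\,t^{N_1},\qquad |\Ch_\phi(g,\phi)|=O(t^{2N_1+1}),
\]
with $c>0$. The Jacobian of $\Ch_\phi$ with respect to its leaders is triangular, with the separants on the diagonal. Its inverse is therefore $O(t^{-N_1})$. For small $t$, Newton's method changes the values of these leaders by real amounts $O(t^{N_1+1})$ so that $\Ch_\phi=0$ holds exactly. This change leaves $H\ne0$.

We now have a point $x_1\in U$ and real values of the derivatives of $\phi$ with $\Ch=0$ and $H\ne0$. Near these values, the implicit function theorem puts $\Ch_\phi=0$, with $g(x)$ substituted, in the form $v_j=\Psi_j$ of (R3). For all nearby base points and parametric values, (R2) gives a formal solution of $\pp$. Its $g$-part is the Taylor series of the given metric, because $\Ch_g$ vanishes identically on $U$. So the system is passive, and its formal solutions solve $\PP$. If $g$ is analytic, (R3) gives an analytic solution.

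If $\PP$ has finite type, there are only finitely many parametric derivatives. Otherwise we could change one of high order without changing the $l$-jet of the formal solution. The parametric derivatives then obey a smooth total differential system with a formal solution through every point. The Frobenius theorem gives a smooth solution, whose Taylor series at each point is one of these formal solutions. It therefore solves $\PP$.
\end{proof}

\begin{theorem}[Characterization of classes]\label{th:classes}
For every polynomial class there are an order $k$ and a covariant form $Q$ on $W_k$ with the following properties.

(a) If $g$ belongs to the class at $p$, then $\sgn Q[g](p)=0$.

(b) Let $\sgn Q[g]=0$ on an open set $U$. If $g$ is analytic, or if the ans\"atze have finite type, then $g$ belongs to the class on a dense open subset of $U$.

Conversely, every covariant form on any $W_k$ is related in this way to some polynomial class.
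\end{theorem}
\begin{proof}
For each ansatz take $N$ from Lemma~\ref{lem:finiteorder}. Solvability to order $N$ at $p$ does not depend on the chart $x$. Indeed, it means that, for some special coordinates and auxiliary functions, the original equations hold to order $N$ at $p$ and the inequalities hold at $p$. By (E), it is a semialgebraic condition on a finite jet of $g$. In normal coordinates it becomes the condition $\rho_k(u)\in S_i$, where $S_i\subset W_k$ is invariant and semialgebraic and $i$ labels the ansatz. Theorem~\ref{th:frame} gives a $Q$ with $\{\sgn Q=0\}=\bigcup_iS_i$, and (a) follows.

In (b), every non-empty open subset of $U$ contains a chart domain over which $\rho_k$ stays in a single $S_i$. By Lemma~\ref{lem:finiteorder}, the metric fits the $i$-th ansatz on an open subset of that domain.

For the converse, $\sgn Q[g]=0$ is a semialgebraic condition on the jet of $g$. It is thus a finite union of systems of equations and strict inequalities, which we take as the ans\"atze. If it holds on $U$, then one of these systems holds near each point of a dense open subset.
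\end{proof}

\begin{remark}
The theorem applies, for example, to the existence of Killing or Killing-Yano tensors of a given rank, to being conformally Einstein, to the Kerr-Schild form, and to local embeddability in a flat space of given dimension. It also shows that Rainich-type conditions exist for every matter model with polynomial field equations, including Yang-Mills fields. By Remark~\ref{rem:branches}, each test splits into finitely many branches given by tensor equations and open conditions.
\end{remark}

\section{Characterization of a single metric}\label{sec:single}

\subsection{A stability estimate}

Fix a reference metric $g$ and a frame $u_*$ near which $\rho_{k-1}$ and $\rho_k$ have the same constant rank. A smooth vector-valued map $\TT$, defined near $w_*=\rho_k(u_*)$, will be called a \emph{defining map} at $u_*$ if
\begin{equation}\label{eq:defining}
 \TT\circ\rho_k=0\ \text{ near }u_*,\qquad \ker\dd\TT_{w_*}=\im(\dd\rho_k)_{u_*}.
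\end{equation}
For a perturbation $g_t=g+t\dot g$, let $\dot\rho_k(u)$ be the derivative at $t=0$ of the curvature components of $g_t$ in a smooth family of $g_t$-orthonormal frames starting at $u$. It is well defined modulo $\im\dd\rho_k$. Norms and balls in $V$ refer to a fixed Euclidean structure. The following is a quantitative form of Cartan's equivalence theorem.

\begin{proposition}\label{prop:estimate}
Let $\TT$ be a defining map at $u_*$.

(a) There are a neighborhood $\mathcal N$ of $w_*$, a smooth map $\kappa\colon\mathcal N\to\FF$ with $\kappa(w_*)=u_*$, and positive constants $r_0,c_0,c_1,\dots$ with the following property. Let $u'$ be a frame of any metric $g'$. Suppose that $u'(x)$ is defined and $\rho_k'(u'(x))\in\mathcal N$ for all $x$ in a closed ball $\mathbb B\subset V$ about $0$ of radius at most $r_0$. Put $\tau(x)=\TT(\rho_k'(u'(x)))$ and $u=\kappa(\rho_k'(u'))$. Then, whenever $\|\tau\|_{C^j(\mathbb B)}\le1$,
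\begin{equation}\label{eq:estimate}
 \|\exp_{u'}^*g'-\exp_u^*g\|_{C^j(\mathbb B)}\le c_j\,\|\tau\|_{C^j(\mathbb B)} .
\end{equation}

(b) If $\dd\TT(\dot\rho_k)=0$ near $u_*$, then $\dot g=\mathcal L_\xi g$ for some vector field $\xi$ near the base point of $u_*$.
\end{proposition}
\begin{proof}
(a) A small neighborhood of $u_*$ is mapped by $\rho_k$ submersively onto a submanifold $\Sigma$. Let $\kappa$ be a retraction onto $\Sigma$ followed by a local section of $\rho_k$ through $u_*$. By~\eqref{eq:defining}, near $w_*$,
\begin{equation}\label{eq:distance}
 |w-\rho_k(\kappa(w))|\le c\,|\TT(w)| .
\end{equation}
Let $\pi\colon W_k\to W_{k-1}$ be the projection. Since the two ranks are equal, $\pi$ is injective on $\ker\dd\TT_{w_*}$. Thus $(\pi,\TT)$ is an immersion at $w_*$, and there is a smooth compactly supported map $\Theta$ with $w=\Theta(\pi w,\TT(w))$ near $w_*$.

Put $z(t)=\rho'_{k-1}(u'(tx))$, and let $R_z$ be the curvature tensor contained in $z$. Equation~\eqref{eq:transport} and the Jacobi equation read
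\begin{equation}\label{eq:ODE}
 \frac{\dd z}{\dd t}=L_x\Theta(z,\tau(tx)),\qquad
 \frac{\dd^2J}{\dd t^2}=-R_z(J,x)x ,
\end{equation}
where $J(t)\in\operatorname{End}V$, $J(0)=0$ and $\frac{\dd J}{\dd t}(0)=\mathrm{id}$. The metric is recovered as $(\exp_{u'}^*g')_x=J(1)^*\eta$.

If $\mathcal N$ and $r_0$ are small, the same equations with $\tau=0$ hold for $g$ and $u$. By~\eqref{eq:distance}, the two initial values of $z$ differ by at most $c|\tau(0)|$. Interpolate linearly between the two sets of data $(z(0),\tau)$. By Gronwall's inequality, the solutions of~\eqref{eq:ODE} and their first $j$ derivatives in $x$ are uniformly bounded. The derivative of the solution in the interpolation parameter obeys a linear equation with coefficients bounded in $C^j$, and with source and initial value $O(\|\tau\|_{C^j})$ in $C^j$. A second application of Gronwall's inequality gives~\eqref{eq:estimate}.

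(b) Apply (a) to $g_t$ and a smooth family of frames $u'_t$ starting at $u_*$. By hypothesis $\tau=O(t^2)$, uniformly on a small ball. The corresponding frames $u_t$ of $g$ depend smoothly on $t$ and start at $u_*$. Hence $\psi_t=\exp_{u_t}\circ\exp_{u'_t}^{-1}$ is a smooth family of local diffeomorphisms with $\psi_0=\mathrm{id}$ and $g_t-\psi_t^*g=O(t^2)$. Differentiate at $t=0$.
\end{proof}

With $\tau=0$, part (a) produces a local isometry. So exactness, stability and completeness of the linearization all follow once we find covariant equations that form a defining map.

\subsection{Smooth metrics}

\begin{lemma}\label{lem:strata}
Every tensor space $W$ is a finite disjoint union of invariant submanifolds $X=\{T=0,\ B\ne0\}$, where $T$ and $B$ are covariants, with the following properties. Each $X$ lies in one $W^I$, and on it $f$ is given by $A_j=f_jB$ for some covariants $A_j$. At each $w\in X$, the tangent space of $X$ is $\ker\dd T$, and the kernel of $\dd(f|_X)$ is the tangent space of $Gw$.
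\end{lemma}
\begin{proof}
Let $Z$ be a non-empty invariant real algebraic set, initially $W$, and let $T$ generate the ideal of all polynomials vanishing on $Z$. By Whitney's theorem~\cite{Whitney}, the points of $Z$ where $\dd T$ has maximal rank form a manifold with tangent space $\ker\dd T$. Among them, keep those for which $|I|$ is largest, then those for which $I$ comes first, and then those where the restriction of $\dd f$ has maximal rank. The resulting set $X$ is non-empty, invariant and Zariski open in $Z$.

By (A), $X=\{T=0,\ B'\ne0\}$ for a covariant $B'$. Tensor both sides of~\eqref{eq:conditional} with $B'$ to obtain the new $A_j$ and $B$. The map $f|_X$ has constant rank, and by Section~\ref{sec:conditional} its fiber through $w$ coincides near $w$ with $Gw$. This identifies the kernel. Now repeat with $Z\setminus X$. The process stops because decreasing chains of algebraic sets stabilize.
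\end{proof}

Below, a dot over a covariant denotes its linearization at $g$ in the direction $\dot g$.

\begin{theorem}[Characterization of smooth metrics]\label{th:smooth}
Let $(M,g)$ be a smooth pseudo-Riemannian manifold. Each point of a dense open subset has a neighborhood $U$ with the following property. There are covariants $T,B,A_j$ as in Lemma~\ref{lem:strata} and a covariant form $Q$, all of order $k\le\frac12D(D+1)+1$, an integer $n$, and a smooth map $\Phi$ on an open set $\Omega\subset\R^m$, such that:

(a) A metric $g'$ is isometric near each of its points to an open subset of $(U,g)$ if and only if
\begin{equation}\label{eq:IDEAL}
 T[g']=0,\quad B[g']\ne0,\quad\sgn Q[g']=n,\quad f[g']\in\Omega,\quad\Phi(f[g'])=0 .
\end{equation}

(b) A perturbation $\dot g$ on an open subset of $U$ is locally of the form $\mathcal L_\xi g$ if and only if
\begin{equation}\label{eq:linear}
 \dot T=0,\qquad\sum_j\frac{\partial\Phi}{\partial f_j}\,\big(\dot A_j-f_j\dot B\big)=0 .
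\end{equation}

(c) At every frame over $U$, the estimate~\eqref{eq:estimate} holds for $\TT=(T,\Phi\circ f)$. Here $f_j$ is computed as the ratio of corresponding components of $A_j$ and $B$, using any component of $B$ that is non-zero in that frame.

The covariants $T,B,A_j,Q$ belong to a finite list that depends only on $D$ and the signature.
\end{theorem}
\begin{proof}
The ranks of the $\rho_j$ are constant along the fibers of $\FF$, lower semicontinuous, non-decreasing in $j$, and at most $\dim\FF=\frac12D(D+1)$. So near each point of a dense open set there is a $k$ in the stated range for which $\rho_{k-1}$ and $\rho_k$ have the same constant rank.

Put $W=W_k$ and $Q=Q_W$. After passing to a smaller dense open set, each point has a neighborhood $U$ over which $\rho_k$ lies in one stratum $X$ of Lemma~\ref{lem:strata}, $\sgn Q[g]$ has a constant value $n$, and $f[g]\colon U\to\R^m$ has constant rank. Shrink $U$ so that $f[g]$ maps it submersively onto the zero set of a submersion $\Phi$ on an open set $\Omega$.

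We check that $\TT$ is a defining map at every frame over $U$. Clearly $\TT\circ\rho_k=0$. Let $\dd\TT(v)=0$. Then $v$ is tangent to $X$, and $\dd f(v)=\dd f(\dd\rho_k(\zeta))$ for some $\zeta\in T\FF$. By Lemma~\ref{lem:strata}, $v-\dd\rho_k(\zeta)$ is tangent to the $G$-orbit. By equivariance it lies in $\im\dd\rho_k$, and hence so does $v$. This proves (c).

The conditions~\eqref{eq:IDEAL} are necessary by construction. Suppose that they hold, and let $u'$ be a frame of $g'$. By Theorem~\ref{th:frame}(a), $\rho'_k(u')=\rho_k(u_*)$ for some frame $u_*$ over $U$. Proposition~\ref{prop:estimate}(a) applies on a small ball with $\tau=0$, and gives the isometry in (a).

If $\dot g=\mathcal L_\xi g$, then $\dot T=\mathcal L_\xi T[g]=0$ and $\dot A_j-f_j\dot B=\xi(f_j)B$. So~\eqref{eq:linear} follows from $\Phi(f[g])=0$. Conversely, $\dot T=0$ says that $\dot\rho_k$ is tangent to $X$. Using frames over a fixed point, we then have $\dot A_j-f_j\dot B=\dd f_j(\dot\rho_k)B$. Thus~\eqref{eq:linear} gives $\dd\TT(\dot\rho_k)=0$, and Proposition~\ref{prop:estimate}(b) proves (b).
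\end{proof}

Nothing was assumed about the scalar invariants of $g$. In particular, the theorem covers pp-waves and all other Kundt metrics.

\subsection{Metrics with algebraic components}

For Nash metrics we need neither the function $\Phi$ nor the restriction to generic points.

\begin{theorem}[Characterization of algebraic metrics]\label{th:Nash}
Let $g$ have Nash components on a connected open semialgebraic set $M\subset\R^D$. There are a covariant $T$ and a covariant form $Q$ such that:

(a) A smooth metric $g'$ is isometric near each of its points to an open subset of $(M,g)$ if and only if $T[g']=0$ and $\sgn Q[g']=0$.

(b) A smooth perturbation $\dot g$ on any open subset of $M$ is locally of the form $\mathcal L_\xi g$ if and only if $\dot T=0$.

(c) The estimate~\eqref{eq:estimate} holds with $\TT=T$ at a dense open set of frames.
\end{theorem}
\begin{proof}
The manifold $\FF$ and the maps $\rho_j$ are Nash. As in~\cite{Nomizu}, the flow $\psi_t$ of a standard field preserves $\bigcap_j\ker\dd\rho_j$. Indeed, if $v$ lies in this intersection, all Taylor coefficients of the analytic function $t\mapsto\dd(\rho_j\circ\psi_t)(v)$ vanish. So the intersection has constant codimension $r$. The Nash sets $\{\operatorname{rank}\dd\rho_j<r\}$ decrease and have empty intersection. By (E), there is a $k$ such that $\rho_{k-1}$ and $\rho_k$ have rank $r$ everywhere. Let $T$ generate the ideal of polynomials that vanish on $\rho_k(\FF)$.

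The set $\rho_k(\FF)$ is semialgebraic of dimension $r$. For each of the finitely many choices of $r+1$ components $(s_1,\dots,s_r,y)$ on $W_k$, fix a non-zero square-free polynomial $P(s,y)$ that vanishes on it. Apply (E) to the common zeros of the successive standard derivatives of $(\partial_yP)\circ\rho_k$. This gives an $l$ such that, wherever the germ of one of these functions is non-zero, it has a non-zero standard derivative of order at most $l$. By Theorem~\ref{th:frame}, choose $Q$ with $\{\sgn Q=0\}=\rho_{k+l}(\FF)$.

Let $u_*$ be any frame, and let $\Sigma$ be the image under $\rho_k$ of a small neighborhood of it. Choose components $s$ that are coordinates on $\Sigma$. Then $\Sigma$ is given by analytic equations $\nu_y\equiv y-Y_y(s)=0$, one for each remaining component $y$, and $\nu=(\nu_y)$ is a defining map at $u_*$. Near $\rho_k(u_*)$ the corresponding polynomial factors analytically:
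\begin{equation}\label{eq:factor}
 P=\nu_y\,P_1,\qquad P_1|_\Sigma=\partial_yP|_\Sigma .
\end{equation}
Since $P$ is square-free, the resultant of $P$ and $\partial_yP$ is a non-zero polynomial in $s$. So the germ of $P_1\circ\rho_k$ at $u_*$ is non-zero. Where all these functions are non-zero, $\ker\dd T\subset\ker\dd\nu$, and $T$ is a defining map. This proves (c).

Let $g'$ satisfy the conditions in (a), and let $u'$ be one of its frames. Choose $u_*$ with $\rho_{k+l}(u_*)=\rho'_{k+l}(u')$. Up to order $l$, the standard derivatives of $P_1\circ\rho'_k$ at $u'$ equal those of $P_1\circ\rho_k$ at $u_*$. One of them is non-zero, so $P_1\circ\rho'_k\ne0$ on a dense subset of a neighborhood of $u'$. But $T[g']=0$ implies $P\circ\rho'_k=0$. By~\eqref{eq:factor} and continuity, $\nu\circ\rho'_k=0$ near $u'$. Proposition~\ref{prop:estimate}(a) now gives the isometry.

Similarly, $\dot T=0$ implies $0=\dd P(\dot\rho_k)=P_1\,\dd\nu_y(\dot\rho_k)$. By density, $\dd\nu(\dot\rho_k)=0$ near $u_*$, and Proposition~\ref{prop:estimate}(b) applies. The reverse implications in (a) and (b) follow from covariance.
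\end{proof}

\section{The Kerr-NUT-(A)dS spaces}\label{sec:KNAdS}

In dimension $D=2n+\varepsilon\ge4$, with $\varepsilon=0,1$, the off-shell metric is~\cite{CLP,FKK}
\begin{equation}\label{eq:KNAdS}
\begin{gathered}
 g=\sum_{\mu=1}^n\Big(\frac{U_\mu}{X_\mu}\dd x_\mu^2+\frac{X_\mu}{U_\mu}\theta_\mu^2\Big)+\varepsilon\frac{c}{A^{(n)}}\theta_0^2,\\
 \theta_\mu=\sum_{k=0}^{n-1}A_\mu^{(k)}\dd\psi_k,\qquad
 \theta_0=\sum_{k=0}^{n}A^{(k)}\dd\psi_k,\qquad
 U_\mu=\prod_{\nu\ne\mu}(x_\nu^2-x_\mu^2).
\end{gathered}
\end{equation}
Here $A^{(k)}$ is the $k$-th elementary symmetric polynomial in the $x_\nu^2$, and $A^{(k)}_\mu$ is the same with $x_\mu^2$ omitted. Each $X_\mu$ is a real function of $x_\mu$ alone, and $c$ is a constant. We allow each $x_\mu$ to be real or purely imaginary, which includes the Lorentzian case. We require $x_\mu$, $U_\mu$, $X_\mu$ and $c$ to be non-zero. The on-shell metrics are the Einstein ones, for which the $X_\mu$ are rational functions.

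\begin{theorem}\label{th:KNAdS}
Fix the dimension and the signature.

(a) There is a covariant form $Q$ such that every metric~\eqref{eq:KNAdS} has $\sgn Q[g]=0$, and every smooth metric with $\sgn Q[g]=0$ is locally of the form~\eqref{eq:KNAdS} on a dense open set. The same holds for the on-shell family.

(b) Each on-shell metric, on a component of its coordinate domain, satisfies all the conclusions of Theorem~\ref{th:Nash}. So does each Myers-Perry metric, with arbitrary rotation parameters, on its Kerr-Schild region $r>0$, including the rotation axes.
\end{theorem}
\begin{proof}
For each choice of the imaginary $x_\mu$, formula~\eqref{eq:KNAdS} is a polynomial ansatz. Its auxiliary functions are $X_\mu$ and $c$, with the appropriate partial derivatives set to zero. We check that it has finite type.

The principal tensor $h=\sum_\mu x_\mu\,\dd x_\mu\wedge\theta_\mu$ satisfies $\nabla_ah_{bc}=g_{ab}\xi_c-g_{ac}\xi_b$~\cite{FKK}. The contracted Ricci identity expresses $\nabla\xi$ linearly through $h$. So two formal solutions of the ansatz for the same metric, with the same $2$-jet, have the same $h$. The eigenvalues of $h^2$ then give the $x_\mu$, and the norms of the $\dd x_\mu$ give the $X_\mu$. Contracting $h$ with $\nabla x_\mu$ gives $\theta_\mu$, and the metric gives $\theta_0$. All signs, the ordering and the constant $c$ are fixed by the common jet. Hence the $\dd\psi_k$ agree, and the two solutions coincide.

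Adding the Einstein equations preserves finite type, so Theorem~\ref{th:classes} proves (a). For (b), the on-shell components are rational. In Kerr-Schild coordinates~\cite{MP}, the Myers-Perry components are rational in the coordinates and in $r$, which is a Nash function on the region $r>0$.
\end{proof}

This is consistent with the no-go theorem of~\cite{MK}, since the test certifies that $h_{ab}$ exists without giving a formula for it. The possibility of such an indirect test was suggested in~\cite{MK}.

\section{Discussion}\label{sec:discuss}

We have shown that the existence of an IDEAL characterization does not depend on special properties of a geometry, once signatures are admitted as covariant inequalities. Polynomial classes have polynomial characterizations (Theorem~\ref{th:classes}). Individual metrics have characterizations with complete linearization and a stability estimate (Theorems~\ref{th:smooth} and~\ref{th:Nash}). We close with the limits of these results.

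\paragraph{Size of the formulas.}
Our finiteness arguments give no useful bound on the degrees of the covariants, or on the order $k$ in Theorem~\ref{th:classes}. If a set $S$ in Theorem~\ref{th:frame} is given with real algebraic coefficients, a suitable $Q$ can be found by enumerating candidates and testing them with Tarski's decision procedure. This is not practical. Short formulas, such as those of Proposition~\ref{prop:typeD}, must still be sought case by case.

\paragraph{Choice of equations.}
Not every characterization has a complete linearization: replacing $T$ by $T\otimes T$ preserves the solutions and makes the linearization vanish. Condition~\eqref{eq:defining} is a pointwise criterion that excludes this. Together with Proposition~\ref{prop:estimate}, it makes the heuristic argument of~\cite{CDK,Kh19} rigorous. It would be interesting to check the known explicit characterizations, with their covariant derivatives, against it.

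\paragraph{Exceptional points and smooth metrics.}
Theorems~\ref{th:classes} and~\ref{th:smooth} leave out a nowhere dense set, and Theorem~\ref{th:classes} needs analyticity when the ansatz is not of finite type. We have not determined for which classes these restrictions can be removed. The estimate~\eqref{eq:estimate} is local. A version that is uniform on a whole black hole exterior would be valuable for numerical work.

\end{document}
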